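\documentclass[amssymb,twocolumn,pre,aps]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Optimal bounds on the thermal share of the quasielastic line
in liquid metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T. Scopigno and G. Ruocco [Phys. Rev. E \textbf{70}, 013201 (2004)]
argued that the quasielastic line observed in liquid metals by
Inelastic X-ray Scattering (IXS) is not the thermal mode of
hydrodynamics. Their argument, like later analyses, relies on a model
of the relaxation. Without any such model, and at any wavevector, we
determine the exact range of the fraction $\Theta$ of the line that
can be due to thermal expansion. The inputs are $S(Q,\omega)$, the
generalized specific heat ratio $\gamma(Q)$ and, if it is known, the
generalized thermal diffusivity. In particular, a line of relative
weight $a$ obeys $\Theta^2\le(\gamma-1)(1-a)/a$, whether heat is
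carried by the electrons or by the ions. The viscous share of the line
gives a lower bound on the stress relaxation time.
\end{abstract}

\maketitle

In 2003, Singh and Tankeshwar (ST) described the IXS spectra of liquid
lithium, sodium and aluminum by a line shape built from hyperbolic
secants, and ascribed its central component to heat diffusion
\cite{ST}. Scopigno and Ruocco (SR) objected that this reading requires
a specific heat ratio $\gamma(Q)$ above the simulated one and a thermal
diffusivity $D_T(Q)$ falling as $Q^{-2}$. They assigned the line to
structural relaxation instead \cite{SR}. The discussion continued
\cite{reply,RMP}, one issue being whether the ions feel the whole
metallic conductivity or only its much smaller ionic part
\cite{reply,chai}. The most detailed picture now available comes from
generalized collective modes \cite{deS,MOT}, which resolve simulated
central peaks into thermal and structural terms with $Q$-dependent
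weights \cite{BM,BW}. Like the memory function fits \cite{li,RMP},
however, this approach truncates the dynamics to a few relaxation
channels. We know of no limit on the thermal content of the line that
is free from such a closure.

The purpose of this paper is to derive that limit and to prove that it
is optimal. The complete answer is Eq.~(\ref{main}) below. Its simplest
consequence is that a line of relative weight $a$ and root mean square
width $\Gamma$ has a thermal share $\Theta$ obeying
\begin{equation}
\Theta^2\le\frac{\gamma(Q)-1}{a}\;
\frac{1-a+\Gamma^2/s^2}{1+\gamma(Q)D_T(Q,s)Q^2/s}
\label{master}
\end{equation}
for every value $s>0$ of the Laplace variable. SR excluded a wholly
thermal line within a model. Equation~(\ref{master}) contains both of
their objections, applies to a partly thermal line as well, and remains
informative when $D_T$ is unknown.

For $Q\rightarrow0$ the central line consists of temperature
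fluctuations at constant pressure. It has the Landau-Placzek weight
$a=1-1/\gamma$ and the half width $D_TQ^2$. At finite $Q$ these
relations are lost, and one starts from the Langevin equation for
$\phi(t)=F(Q,t)/S(Q)$ \cite{mori,BZ}. Its Laplace transform is
\begin{equation}
\tilde\phi(s)=\Big[s+\frac{\omega_0^2}{s+\tilde M(s)}\Big]^{-1},
\label{langevin}
\end{equation}
with $\omega_0^2=k_BTQ^2/mS(Q)=c_t^2Q^2$. The IXS data are usually
analyzed by setting \cite{RMP}
\begin{equation}
M(t)=M_\eta(t)+(\gamma-1)\omega_0^2e^{-\gamma D_TQ^2t},
\label{model}
\end{equation}
with one or two exponentials for the viscous term $M_\eta$. Apart from
the shape of $M_\eta$, two assumptions are made here: i) the thermal
term is an exponential of known rate, and ii) the two channels simply
add. The second neglects the dynamical coupling of the stress to the
heat flux \cite{deS}, as well as the heat exchanged in structural
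relaxation \cite{GL}. We shall drop both.

To define the thermal share without a model, fix $Q$ and let $(A,B)$ be
the equilibrium scalar product of two fluctuations. If the electrons
are kept as quantum degrees of freedom, this is the Kubo product, and
$S(Q,\omega)$ is the spectrum with the detailed balance factor removed
\cite{li}. Let $n$ be the ionic density, normalized to $(n,n)=1$. For a
function of frequency we write
\[
\langle f\rangle=\frac{1}{S(Q)}\int f(\omega)S(Q,\omega)\,d\omega .
\]
With $p=\omega^2/\omega_0^2$ one has $\langle p\rangle=1$. We assume
that $\kappa=\langle p^2\rangle$ is finite; it is the squared ratio of
the infinite frequency and isothermal sound velocities.

The variable $R=n+\ddot n/\omega_0^2$ is orthogonal to $n$ and
$\dot n$, and $(R,R)=\kappa-1$. The temperature fluctuation is, as
usual, proportional to the part of the energy density orthogonal to
$n$. Calling $X_{th}$ the projection of $R$ on it, and $X_\eta$ the
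remainder, we have the exact equation of motion
\begin{equation}
n+\ddot n/\omega_0^2=X_{th}+X_\eta ,
\label{motion}
\end{equation}
where
\begin{equation}
(X_{th},X_{th})=\gamma-1\equiv\epsilon,\quad
(X_\eta,X_\eta)=\kappa-\gamma .
\label{gamma}
\end{equation}
The first equality is the standard definition of $\gamma(Q)$, a purely
static quantity \cite{deS,BZ}. We take $1<\gamma<\kappa$. Physically,
$X_{th}$ is the density change that thermal expansion associates with
the local temperature, while $X_\eta$ is the one sustained by the
viscous stress.

By time reversal and inversion symmetry, the correlation functions of
$n$, $X_{th}$ and $X_\eta$ are real and even in time, and their spectra
form a positive semidefinite matrix. For $i=th,\eta$, the spectrum of
$(n,X_i(t))$ can therefore be written as
$g_i(\omega)S(Q,\omega)/S(Q)$, and that of $(X_i,X_i(t))$ as
\begin{equation}
g_i^2(\omega)S(Q,\omega)/S(Q)+\nu_i(\omega),\qquad \nu_i\ge0 .
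\label{positive}
\end{equation}
All these quantities are real and even, and $\delta$ functions are
allowed in the spectra. We abbreviate $g=g_{th}$ and $\nu=\nu_{th}$.
Thus $g(\omega)$ is the fraction of the density fluctuation at
frequency $\omega$ that thermal expansion accounts for.
Equation~(\ref{motion}) gives $g+g_\eta=1-p$, while $(n,X_{th})=0$ and
$(R,X_{th})=(X_{th},X_{th})=\epsilon$ give
\begin{equation}
\langle g\rangle=0,\quad \langle pg\rangle=-\epsilon,\quad
\langle g^2\rangle+\int\nu\,d\omega=\epsilon .
\label{rules}
\end{equation}
In the hydrodynamic limit, $g=1$ on the central line and $g=1-\gamma$
on the Brillouin lines, where compression heats the liquid.

A line is selected by an even filter $0\le w(\omega)\le1$. This may be
the indicator of a frequency interval, or the resolution function
normalized to its peak. If the spectrum is split into non-negative
components, it may also be the ratio of the central one to the total.
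The weight, the width, and the thermal and viscous shares of the line
are defined by
\begin{equation}
\begin{aligned}
a&=\langle w\rangle, & a\Gamma^2&=\langle\omega^2w\rangle,\\
a\Theta&=\langle wg\rangle, & a\Theta_\eta&=\langle wg_\eta\rangle .
\end{aligned}
\label{shares}
\end{equation}
Hence $\Theta+\Theta_\eta=1-\Gamma^2/\omega_0^2$, the last term being
inertial. The interpretation of ST corresponds to $\Theta\approx1$, and
that of SR to $\Theta\approx0$. We suppose throughout that $1$, $p$ and
$w$ are linearly independent on the support of the spectrum.

Heat conduction enters through the memory function. Let $\mathcal L'$
be the Liouville operator with $n$ and $j=\dot n/\omega_0$ projected
out, and put $M_{ik}(t)=\omega_0^2(X_i,e^{i\mathcal L't}X_k)$. The
random force acting on $j$ is $\omega_0R$, so that exactly \cite{mori}
\begin{equation}
M=M_{th}+2M_\times+M_\eta ,
\label{exactM}
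\end{equation}
where $M_{th}$ and $M_\eta$ are the diagonal elements and $M_\times$ is
the off-diagonal one. The generalized thermal diffusivity is defined by
\begin{equation}
\tilde M_{th}(s)=\frac{\epsilon\omega_0^2}{s+\gamma D_T(Q,s)Q^2}
\equiv\frac{\epsilon\omega_0^2}{s}\,h .
\label{DT}
\end{equation}
The number $h$ equals one if heat does not move during a time $1/s$,
and it is small for fast conduction. The model (\ref{model}) amounts to
$M_\times=0$ with $D_T$ independent of $s$.

We need $h$ in terms of $g$ and $\nu$. Let
\[
L_s=\frac{s^2}{\omega^2+s^2},\qquad U_s=1-L_s ,
\]
and set $A=\langle L_s\rangle=s\tilde\phi(s)$ and
$b_i=\langle L_sg_i\rangle$. Since $j=\dot n/\omega_0$, the Laplace
transformed correlation matrix of $(n,j)$ is
\[
B=\begin{pmatrix}A/s&-(1-A)/\omega_0\\
(1-A)/\omega_0&s(1-A)/\omega_0^2\end{pmatrix}.
\]
The row coupling $X_i$ to $(n,j)$ is $b_i(1/s,\,1/\omega_0)$, and the
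column coupling $(n,j)$ to $X_k$ is $b_k(1/s,\,-1/\omega_0)^T$. By block
inversion of the resolvent, $\tilde M_{ik}/\omega_0^2$ equals the
transform of $C_{ik}(t)=(X_i,X_k(t))$ minus the product
$(\mathrm{row})B^{-1}(\mathrm{column})$. The column is the second column
of $B$ times $-b_k\omega_0/[s(1-A)]$, and therefore
\begin{equation}
\frac{s\tilde M_{ik}(s)}{\omega_0^2}
=s\tilde C_{ik}(s)+\frac{b_ib_k}{1-A}.
\label{schur}
\end{equation}

Now let $\mathcal H$ be the space of real even functions with
$\langle f\rangle=0$ and $\langle f^2\rangle<\infty$. On it define the
symmetric operator
\[
K_sf=U_s\big(f-\langle U_sf\rangle/\langle U_s\rangle\big)
\]
and the non-negative quadratic forms
\begin{align*}
q_1(f)&=\langle fK_sf\rangle
=\langle U_sf^2\rangle-\frac{\langle U_sf\rangle^2}{\langle U_s\rangle},\\
q_2(f)&=\langle f^2\rangle-q_1(f)
=\langle L_sf^2\rangle+\frac{\langle L_sf\rangle^2}{\langle U_s\rangle}.
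\end{align*}
Equations (\ref{positive}) and (\ref{schur}) give, for $i=th,\eta$,
\begin{equation}
s\tilde M_i(s)/\omega_0^2=q_2(g_i)+\int L_s\nu_i\,d\omega .
\label{Mi}
\end{equation}
Taking $i=th$, and subtracting the result from the last of
Eqs.~(\ref{rules}), we find
\begin{equation}
\begin{aligned}
q_1(g)+\int U_s\nu\,d\omega&=\epsilon(1-h),\\
q_2(g)+\int L_s\nu\,d\omega&=\epsilon h .
\end{aligned}
\label{two}
\end{equation}

We can now state the main result. For $r>0$ put $u=s/\sqrt r$ and
\begin{multline}
[f,f']=r\big(\langle ff'\rangle-\langle f\rangle\langle f'\rangle\big)\\
+(1-r)\Big(\langle U_uff'\rangle
-\frac{\langle U_uf\rangle\langle U_uf'\rangle}{\langle U_u\rangle}\Big),
\label{bracket}
\end{multline}
which involves only integrals of $S(Q,\omega)$. \textit{Let the
spectrum, $\gamma(Q)$, and $D_T(Q,s)$ at one value of $s$ be given.
Then, for every $r>0$,}
\begin{multline}
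\Big(a\Theta+\epsilon\frac{[w,p]}{[p,p]}\Big)^2
\le\epsilon\Big(1-h+\frac hr-\frac{\epsilon}{[p,p]}\Big)\\
\times\Big([w,w]-\frac{[w,p]^2}{[p,p]}\Big).
\label{main}
\end{multline}
\textit{Conversely, any $\Theta$ obeying Eq.~(\ref{main}) for all $r>0$
is the thermal share of a stationary, time-reversible pair $n$,
$X_{th}$ with the same spectrum, the same $\gamma$, and the same (in one
limiting case, an arbitrarily close) $D_T$.}

The proof rests on an explicit inverse. The operator $J=r+(1-r)K_u$ is
positive definite on $\mathcal H$, because $0\le K_u\le1$. Moreover
$[f,f']=\langle\bar fJ\bar f'\rangle$, where
$\bar f=f-\langle f\rangle$. For $f\in\mathcal H$ let
$f_0=\langle U_uf\rangle/\langle U_u\rangle$, so that
\[
Jf=\{r+(1-r)U_u\}(f-f_0)+rf_0 .
\]
Since $ru^2=s^2$, one has $U_s\{r+(1-r)U_u\}=U_u$. It follows that
$\langle U_sJf\rangle=rf_0\langle U_s\rangle$, and hence that
$K_sJf=U_u(f-f_0)=K_uf$. Therefore $\{1-(1-r)K_s\}J=r$, that is,
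\begin{equation}
\langle fJ^{-1}f\rangle=q_1(f)+q_2(f)/r .
\label{inverse}
\end{equation}
Let $\mathcal A$ be the set of $f\in\mathcal H$ with
$\langle wf\rangle=a\Theta$ and $\langle pf\rangle=-\epsilon$. On
$\mathcal A$ the form (\ref{inverse}) is minimized by a linear
combination of $J\bar w$ and $J\bar p$. Solving for the two
coefficients gives
\begin{multline}
\min_{\mathcal A}\Big(q_1+\frac{q_2}{r}\Big)=\frac{\epsilon^2}{[p,p]}\\
+\frac{\big(a\Theta+\epsilon[w,p]/[p,p]\big)^2}
{[w,w]-[w,p]^2/[p,p]} .
\label{min}
\end{multline}
Equation~(\ref{main}) says precisely that this minimum does not exceed
$\epsilon(1-h+h/r)$. The true $g$ belongs to $\mathcal A$ and obeys
Eqs.~(\ref{two}), which proves the first half of the statement.

For the converse, let $\mathcal C$ be the set of points $(x_1,x_2)$
such that $x_1\ge q_1(f)$ and $x_2\ge q_2(f)$ for some
$f\in\mathcal A$. It is convex, since $q_1$ and $q_2$ are. It is also
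closed: along a convergent sequence of points
$\langle f^2\rangle=q_1+q_2$ stays bounded, so a subsequence of the
$f$'s converges weakly in $\mathcal A$, and both forms are weakly lower
semicontinuous. Suppose that $P=(\epsilon(1-h),\epsilon h)$ lies
outside $\mathcal C$. Then there are $\lambda_1,\lambda_2\ge0$ with
$\inf_{\mathcal C}\lambda\cdot x>\lambda\cdot P$. As $x_1,x_2\ge0$ on
$\mathcal C$, both coefficients can be made strictly positive without
spoiling this inequality, which then contradicts Eq.~(\ref{main}) at
$r=\lambda_1/\lambda_2$. Hence there is a $g\in\mathcal A$ with
\[
d_1=\epsilon(1-h)-q_1(g)\ge0,\quad d_2=\epsilon h-q_2(g)\ge0 .
\]
Take for $\nu$ two equal lines, of total weight $d_1+d_2$, at
$\omega=\pm s\sqrt{d_1/d_2}$ (or $\nu=0$ if $d_1=d_2=0$). Then
Eqs.~(\ref{rules}) and (\ref{two}) hold. If $d_2=0<d_1$, the lines are
placed at a very high frequency, which reproduces $h$ as accurately as
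desired. The resulting spectral matrix is real, even and positive
semidefinite, so it is that of a stationary, time-reversible Gaussian
pair. This completes the proof.

A first consequence concerns the disputed role of the electrons. If
$D_T$ is not known, Eqs.~(\ref{two}) drop out, and the only restriction
on $g\in\mathcal A$ is $\langle g^2\rangle\le\epsilon$. The exact range
of $\Theta$ is then given by the single case $r=1$ of
Eq.~(\ref{main}). There $[p,p]=\kappa-1$ and
$[w,p]=-a(\Theta+\Theta_\eta)$, and the inequality rearranges into
\begin{equation}
\frac{\Theta^2}{\gamma-1}+\frac{\Theta_\eta^2}{\kappa-\gamma}
\le\frac{\langle w^2\rangle-a^2}{a^2}.
\label{LP}
\end{equation}
Since $w^2\le w$, it implies
\begin{equation}
\Theta^2\le(\gamma-1)\frac{1-a}{a}=\frac{\gamma-1}{\gamma_{ST}-1},
\label{simple}
\end{equation}
where $\gamma_{ST}=1/(1-a)$ is the apparent specific heat ratio of the
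ST analysis. The Landau-Placzek formula is the case of equality with
$\Theta=1$. The excess of $\gamma_{ST}$ over $\gamma(Q)$, displayed for
lithium in Fig.~1 of Ref.~\cite{SR}, thus becomes a quantitative limit
on the thermal share that no choice of conductivity can evade.

For the molten alkali metals $\gamma\approx1.1$, and there are
indications that $\gamma(Q)$ is even smaller at IXS wavevectors
\cite{li}. Wherever $\gamma(Q)\le1.1$, a line with $a>1/11$ cannot be
entirely thermal, and a line with $a>2/7$ is less than half thermal.
The square root implied by Eq.~(\ref{simple}) reflects a real
possibility. For instance, take a narrow isolated line with $a=0.3$,
$\gamma=1.1$ and $\kappa=2.1$. Equation~(\ref{LP}) reads
$10\Theta^2+(1-\Theta)^2\le7/3$, so that $\Theta=0.45$ is attainable.
The natural estimate $(1-1/\gamma)/a=0.30$ is therefore not an upper
bound.

A second consequence concerns the width of the line. For $r\le1$, the
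estimates $w^2\le w$ and $U_u\le r\omega^2/s^2$ give
$[w,w]\le ra(1-a+\Gamma^2/s^2)$. By Eq.~(\ref{inverse}) and the Schwarz
inequality, every $f\in\mathcal H$ obeys
$\langle wf\rangle^2\le[w,w]\{q_1(f)+q_2(f)/r\}$. Letting
$r\rightarrow0$, choosing $f=g_i$ and using Eq.~(\ref{Mi}), we obtain
\begin{equation}
\langle wg_i\rangle^2\le
a\Big(1-a+\frac{\Gamma^2}{s^2}\Big)\frac{s\tilde M_i(s)}{\omega_0^2}.
\label{both}
\end{equation}
For $i=th$ this is Eq.~(\ref{master}). It applies directly to a central
term $a\,\mathrm{sech}(t/\tau_1)$, for which $\Gamma=1/\tau_1$. At
$s=\Gamma$ it yields
\begin{equation}
\gamma D_T(Q,\Gamma)Q^2\le
\Gamma\Big[\frac{(\gamma-1)(2-a)}{a\Theta^2}-1\Big].
\label{DTbound}
\end{equation}
In a range where $a$, $\Gamma$ and $\gamma$ vary little, any fixed
thermal share thus forces $D_T$ below a constant times $Q^{-2}$. SR
reached this behavior by identifying the width with $D_TQ^2$; that
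identification is not needed.

For $i=\eta$, Eq.~(\ref{both}) shows what must sustain the rest of the
line. Define the stress relaxation time
$\tau_\eta=\int_0^\infty|M_\eta(t)|dt/M_\eta(0)$, so that
$\tilde M_\eta(s)\le(\kappa-\gamma)\omega_0^2\tau_\eta$. The choice
$s=\Gamma/\sqrt{1-a}$ gives
\begin{equation}
\Gamma\tau_\eta\ge\frac{a\,\Theta_\eta^2}{2(\kappa-\gamma)\sqrt{1-a}},
\label{tau}
\end{equation}
where $\Theta_\eta=1-\Gamma^2/\omega_0^2-\Theta$ is bounded from below
by Eq.~(\ref{master}) or (\ref{simple}). A narrow line whose weight
exceeds the Landau-Placzek value therefore requires a viscous stress
with a relaxation time at least proportional to $1/\Gamma$. This is an
exact counterpart of the slow structural process invoked by SR.

A last consequence concerns the raw elastic intensity. For a Lorentzian
resolution of half width $s$, the signal at zero energy transfer is
$S(Q)\langle L_s\rangle/\pi s$, so the filter is $w=L_s$ and no fit is
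involved. Put $i=th$ in Eq.~(\ref{schur}) and sum over $k$. Using
$g+g_\eta=1-p$, $L_sp=s^2U_s/\omega_0^2$ and
$\langle U_sg\rangle=-b_{th}$, one finds
$s(\tilde M_{th}+\tilde M_\times)/\omega_0^2=b_{th}/(1-A)$.
Equation~(\ref{langevin}) gives $s(s+\tilde M)/\omega_0^2=A/(1-A)$. The
thermal share $b_{th}/A$ of the elastic signal is thus
\begin{equation}
\Theta_{el}=\frac{\tilde M_{th}(s)+\tilde M_\times(s)}{s+\tilde M(s)} .
\label{elastic}
\end{equation}
For $M_\times=0$ our definition therefore reduces to the share that one
would read off the model (\ref{model}).

Equation~(\ref{elastic}) also lets us treat the case in which the whole
function $M_{th}(t)$ is prescribed, as it is in Ref.~\cite{SR}. Let
$\mu$, $\mu_{th}$ and $c$ be the spectra of $M$, $M_{th}$ and
$M_{th}+M_\times$, now supposed to be ordinary functions, with
$s\tilde M=\int L_s\mu\,d\omega$. Here $\mu$ is fixed by $S(Q,\omega)$
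through Eq.~(\ref{langevin}). Positivity and $M_\times(0)=0$ require
\[
|c|\le\sqrt{\mu\mu_{th}},\qquad\int c\,d\omega=\epsilon\omega_0^2 .
\]
Every real even $c$ with these properties is admissible. It defines a
stationary evolution of $X_{th}$ and $R$, and restoring their coupling
to $n$ and $j$ leaves $M$ and $M_{th}$ unchanged. The largest share is
\begin{equation}
\Theta_{el}^{\max}=\frac{\int L_sc_*\,d\omega}{s(s+\tilde M)},\quad
c_*=\sqrt{\mu\mu_{th}}\;\mathrm{sgn}(\omega_*-|\omega|),
\label{full}
\end{equation}
with $\omega_*$ fixed by $\int c_*d\omega=\epsilon\omega_0^2$. Indeed,
for any admissible $c$ the product
$\{L_s(\omega)-L_s(\omega_*)\}(c_*-c)$ is non-negative, and its
integral equals $\int L_s(c_*-c)\,d\omega$. Reversing the sign pattern,
with a new $\omega_*$, gives the smallest share.

A weaker bound needs no knowledge of the line shape at all. Positivity
gives $(\tilde M_{th}+\tilde M_\times)^2\le\tilde M_{th}\tilde M$, and
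$s+\tilde M\ge2(s\tilde M)^{1/2}$. Hence
\begin{equation}
|\Theta_{el}|\le\frac12\sqrt{\frac{\tilde M_{th}}{s}}
\le\frac{c_t}{2}\sqrt{\frac{\gamma-1}{\gamma D_Ts}} .
\label{apriori}
\end{equation}
Suppose, with SR, that macroscopic parameters apply well below the main
diffraction peak. Rounded values of $(\gamma,c_t,D_T)$ near melting
\cite{li,RMP}, in units of nm and ps, are $(1.1,4.5,20)$ for Li,
$(1.1,2.4,68)$ for Na and $(1.4,4.0,35)$ for Al. For a Lorentzian
resolution of full width 3 meV ($s=2.28$ ps$^{-1}$), close to one used
in Ref.~\cite{li}, Eq.~(\ref{apriori}) limits the thermal share of the
elastic signal to about 10\%, 3\% and 12\%, respectively. These limits
hold for arbitrary $M_\eta$ and $M_\times$. If the metallic value of
$D_T$ is rejected, Eq.~(\ref{simple}) still applies. It is much less
restrictive for Al than for the alkali metals, since for $\gamma=1.4$
it guarantees $\Theta<1/2$ only when $a>8/13$.

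The tools used above are classical. Mazur and Suzuki used projections
to bound the strictly elastic part of a correlation function
\cite{mazur}. The Schwarz inequality for frozen degrees of freedom
underlies the Prigogine-Defay inequality of glasses \cite{DJ}, and
Gordon derived optimal bounds on spectral averages from sum rules
\cite{gordon}. What is added here is the treatment of the
density-temperature spectrum over a line of finite width, the exact
inclusion of heat conduction, and the converse statement.

Two limits of that statement should be kept in mind. First, optimality
refers to all correlation functions compatible with the given data; we
do not claim that each of them derives from an interatomic potential.
Second, at finite $Q$ the energy density depends on how the interaction
energy is localized. Our results hold for every choice, provided that
$\Theta$, $\gamma(Q)$ and $D_T$ refer to the same one, and $\gamma(Q)$
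must be supplied independently of the spectrum.

In conclusion, the thermal content of the quasielastic line can be
bounded without a model for the relaxation. Equations (\ref{LP}) and
(\ref{main}) give its exact range when the thermal diffusivity is,
respectively, unknown or known at one Laplace frequency. For the
elastic signal, Eq.~(\ref{full}) does so when the whole thermal memory
function is known. The assignment proposed by SR is proved for every
narrow line with $a/(1-a)\gg\gamma(Q)-1$: such a line is predominantly
viscous and requires a slow stress relaxation, however heat is
conducted.

\end{document}
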